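\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Symplectic billiards for typical pairs of polygons are chaotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the symplectic billiard map of a pair of polygons has positive metric entropy and exponentially many isolated periodic orbits whenever one explicit number, computed from the edge vectors, is non-zero. For any prescribed numbers of vertices this holds on an open and dense set of full measure. In particular, fully periodic pairs and pairs without periodic orbits are confined to a closed null set. Our entropy bound is attained on an open set of pairs of triangles, and it extends to polytopes in every dimension. Replacing one polygon by a smooth curve, we find analytic non-reversible norms arbitrarily close to the Euclidean norm in which every triangle, in all but six rotational positions, has positive entropy and exponentially many periodic billiard orbits. In the same norms, the billiard in a suitably placed equilateral triangle is ergodic with non-zero Lyapunov exponents.
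\end{abstract}

\maketitle

\section{Introduction}

This article is about the dynamics of symplectic billiards on a typical pair of polygons. In symplectic billiards, introduced by Albers--Tabachnikov \cite{AT}, a chord $xy$ is followed by the chord $yz$ for which $xz$ is parallel to the tangent at $y$. Polygonal tables were explored in \cite{ABSST}. Albers--Lander--Westermann \cite{ALW} let the points of a trajectory alternate between two polygons $P_-$ and $P_+$, which need not be convex. They found criteria for all orbits to be periodic, an open family of single quadrilaterals with an isolated periodic orbit, and a pair, the necktie, with no periodic orbit. This leaves open which behavior is the rule, and even whether a typical pair has a periodic orbit.

The natural comparison is with Euclidean billiards in polygons. These have zero entropy \cite{BKM}, and the number of their families of periodic orbits grows subexponentially \cite{Katok87}. The long-standing problem of finding one periodic orbit in every polygon is the subject of a recent preprint of Forni \cite{Forni}. Symplectic billiards on two convex tables is a form of the Minkowski billiards of Gutkin--Tabachnikov \cite{GT}, see \cite{ACT}. One may therefore expect that flat walls again exclude exponential instability. This expectation is voiced, for instance, in \cite{graphene}. We show that it fails for almost every pair of polygons.

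Orient both polygons counterclockwise, let $e_i$ and $f_j$ be their edge vectors, and write $[\cdot,\cdot]$ for the determinant. With the convention $0\log0=0$ we set
\begin{equation}\label{eq:eta}
\eta(P_-,P_+):=\frac{\Big|\sum_{i,j}[e_i,f_j]\log\big|[e_i,f_j]\big|\Big|}{\sum_{i,j}\big|[e_i,f_j]\big|}.
\end{equation}
In Section \ref{sec:map} we identify this number as the absolute value of a mean expansion rate. Sections \ref{sec:entropy} and \ref{sec:periodic} turn it into a criterion for chaos.

\begin{theorem}[cf.\ Theorems \ref{thm:entropy} and \ref{thm:periodic}]\label{thm:main}
For every pair of polygons, the entropy of the symplectic billiard map with respect to the normalized invariant area is at least $\eta$. If $\eta>0$, then there are at least $e^{(\eta-o(1))N}$ isolated periodic orbits of period at most $N$, and the closure of the set of isolated periodic points has positive area.
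\end{theorem}

In Section \ref{sec:typical} we show that the criterion almost always applies.

\begin{theorem}[cf.\ Theorem \ref{thm:typical}]
Fix $n_-,n_+\geq3$. Among all pairs of an $n_-$-gon and an $n_+$-gon, those with $\eta>0$ form an open and dense set of full measure. Every such pair has positive entropy and exponentially many periodic orbits.
\end{theorem}

A single table, that is, a pair $(P,P)$, has $\eta=0$. However, turning one of the two copies changes this. The next statement applies to the triangle, the Quad and the tall Penthouse, all of which are fully periodic \cite{AT,ABSST}.

\begin{theorem}[cf.\ Theorem \ref{thm:typical}]
Let $P$ be a convex polygon which is not centrally symmetric, and let $R_\theta$ be the rotation by $\theta$. Then $\eta(P,R_\theta P)>0$ for all but finitely many $\theta\in\R/2\pi\Z$.
\end{theorem}

In Section \ref{sec:triangles} we show that the entropy equals $\eta$ on an open set of pairs of triangles. In Section \ref{sec:smooth} the second table is smooth, which gives billiards in a polygon with respect to a smooth norm. For $0<\kappa<\frac18$ consider the analytic, strictly convex, non-reversible norm
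$$
N_\kappa(v):=|v|\big(1+\kappa\cos(3\arg v)\big).
$$

\begin{theorem}[cf.\ Theorems \ref{thm:norm} and \ref{thm:ergodic}]
In the norm $N_\kappa$, the billiard in any triangle has positive entropy and exponentially many periodic orbits, except possibly for six rotational positions of the triangle. In the equilateral triangle whose vertices are the cube roots of $-1$, the billiard map is ergodic, its Lyapunov exponents are $\pm\pi\kappa$, and its periodic points are dense.
\end{theorem}

Finally, Section \ref{sec:polytopes} extends the entropy bound to pairs of polytopes in $\R^d$ and shows that it is typically positive there too.

The mechanism is simple. A parallel beam stays parallel after reflection in a flat wall, but its width changes. The mean logarithmic change of width can be computed without knowing anything about the orbits, and in general it is not zero. No invariant cone field is needed, and individual reflections may widen or narrow the beam. This computation is the new ingredient. The passage from expansion to entropy and periodic orbits follows ideas of Pesin theory, in particular of Ma\~n\'e \cite{Mane} and Katok \cite{Katok80}; see \cite{KS} for maps with singularities. We give direct proofs.

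Let us mention related work. Generic properties of symplectic billiards in smooth tables are studied in \cite{BBG}. Polygonal billiards are known to become hyperbolic if one imposes a dissipative reflection law that contracts angles \cite{DLDGP}, whereas all our maps preserve area. Alves--Meiwes \cite{AM} obtained non-explicit polytopes in $\R^4$ whose smoothings have Reeb flows of positive topological entropy, and asked for bounds in terms of the combinatorial data. For convex polygons, Theorem \ref{thm:main} is an explicit bound for the unsmoothed characteristic dynamics on a Lagrangian product. We do not treat smoothings.

Our criterion says nothing when $\eta=0$, and so nothing about single tables. We also do not know whether a typical pair of polygons is ergodic.

\section{The mean expansion of the symplectic billiard map}\label{sec:map}

As in \cite{ALW}, a polygon is an embedded, closed, piecewise linear curve, and its edges are open segments. Up to and including Section \ref{sec:smooth}, the table $P_-$ is a polygon, and $P_+$ is either a polygon or a smooth convex curve of positive curvature. Both are oriented counterclockwise and parametrized by arc length. We use the same letter for a point and its parameter, and $\tau_x$ denotes the unit tangent at $x$.

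For $x,y$ on different tables, the symplectic billiard map is $\phi(x,y)=(y,z)$, where $z$ lies on the same table as $x$ and the open segment $xz$ is parallel to $\tau_y$ and lies inside that table. It is undefined for parallel tangents, and we discard orbits which hit a vertex.

For non-vertices $x\in P_-$ and $y\in P_+$ put
$$
m(x,y):=[\tau_x,\tau_y],\qquad M:=\{m>0\},\qquad M':=\{m<0\}.
$$
If $(x,y)\in M$, then $\tau_y$ points into $P_-$ at $x$. Let $x'$ be the first point of $P_-$ on the ray $x+\R_{>0}\tau_y$. Unless $x'$ is a vertex, we have $(x',y)\in M'$. Then $\tau_{x'}$ points into $P_+$ at $y$, and we let $y'$ be the first point of $P_+$ on $y+\R_{>0}\tau_{x'}$. Unless $y'$ is a vertex, we have $(x',y')\in M$. We write
$$
\phi_-(x,y):=(x',y),\qquad\phi_+(x',y):=(x',y'),\qquad\Phi:=\phi_+\circ\phi_- .
$$
Thus $\Phi$ is the restriction of $\phi^2$ to $M$. The following lemma is known \cite{ABSST,ALW}, but we need the formulas in its proof.

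\begin{lemma}\label{lem:area}
Up to null sets, $\phi_-:M\to M'$ and $\phi_+:M'\to M$ are bijections which preserve the area $|m|\,dx\,dy$.
\end{lemma}

\begin{proof}
Fix $y$. All but finitely many lines of direction $\tau_y$ avoid the vertices of $P_-$. Such a line meets the interior in finitely many segments, and $\phi_-$ sends the initial point of each segment to its end point. So $\phi_-(\cdot,y)$ is a bijection up to finitely many points. The same argument applies to $\phi_+(x',\cdot)$. Differentiating $[x'-x,\tau_y]=0$ and $[\tau_{x'},y'-y]=0$ gives
\begin{equation}\label{eq:slopes}
\frac{\partial x'}{\partial x}=\frac{m(x,y)}{m(x',y)},\qquad
\frac{\partial y'}{\partial y}=\frac{m(x',y)}{m(x',y')}.
\end{equation}
Now apply Fubini's theorem.
\end{proof}

In particular, $M$ and $M'$ both have area $A:=\frac12\iint|m|\,dx\,dy$. Let $\mu$ be the normalized area on $M$, and let $h(\phi)$ be the entropy of $\phi$ for the normalized area on the whole phase space. That space consists of $M$, $M'$ and their copies in $P_+\times P_-$. On each of these four pieces $\phi^2$ is conjugate to $\Phi$ or to $\Phi^{-1}$. Hence
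\begin{equation}\label{eq:half}
h(\phi)=\tfrac12h_\mu(\Phi).
\end{equation}

\begin{definition}
For $p=(x,y)\in M$ we set
$$
s(p):=\log\Big|\frac{\partial x'}{\partial x}\Big|=\log|m(p)|-\log|m(\phi_-(p))|.
$$
For $n\geq0$ we put $S_n:=\sum_{k=0}^{n-1}s\circ\Phi^k$ and $S_{-n}:=-S_n\circ\Phi^{-n}$. Moreover,
$$
\Lambda(P_-,P_+):=\iint_{P_-\times P_+}m\log|m|\,dx\,dy,\qquad\eta:=\frac{|\Lambda|}{2A}.
$$
\end{definition}

\begin{proposition}\label{prop:mean}
The limit $\chi:=\lim_{n\to\pm\infty}S_n/n$ exists almost everywhere and in $L^1(\mu)$, and
$$
\int_M\chi\,d\mu=\frac\Lambda A .
$$
For two polygons, $\Lambda=\sum_{i,j}[e_i,f_j]\log|[e_i,f_j]|$, and $\eta$ is given by \eqref{eq:eta}.
\end{proposition}

\begin{proof}
The function $m\log|m|$ is bounded. By Lemma \ref{lem:area}, $s$ is therefore integrable, and
$$
A\int_Ms\,d\mu=\iint_M|m|\log|m|\,dx\,dy-\iint_{M'}|m|\log|m|\,dx\,dy=\Lambda .
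$$
Birkhoff's ergodic theorem gives the first claim. For two polygons, $2A=\sum|[e_i,f_j]|$ and
$$
\Lambda=\sum_{i,j}[e_i,f_j]\Big(\log\big|[e_i,f_j]\big|-\log|e_i|-\log|f_j|\Big).
$$
The last two terms contribute nothing because $\sum_jf_j=0=\sum_ie_i$.
\end{proof}

\begin{remark}\label{rem:sign}
The reflection rule only involves parallelism. Thus $y\mapsto-y$ conjugates the maps $\phi$ of $(P_-,P_+)$ and $(P_-,-P_+)$. It preserves area and changes the sign of $m$, hence that of $\Lambda$. If $\eta>0$, we may therefore assume that $\Lambda>0$.
\end{remark}

\section{A criterion for positive entropy}\label{sec:entropy}

We write $p_k=(x_k,y_k):=\Phi^k(p)$. A \emph{cell of depth $n$} is the set of $p\in M$ for which $x_0,\dots,x_n$ lie on prescribed edges of $P_-$. Cells on which $|S_n|$ is large must be small.

\begin{lemma}\label{lem:cell}
There is a constant $C_0$ such that $\int_Ze^{|S_n|}\,d\mu\leq C_0$ for all $n$ and all cells $Z$ of depth $n$.
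\end{lemma}

\begin{proof}
Let $L_\pm$ be the perimeter of $P_\pm$. On $Z$ the directions $\tau_{x_k}$ are fixed, so $y_0$ determines $y_1,\dots,y_n$. For fixed $y_0$, the map $x_0\mapsto x_n$ is thus a composition of fixed parallel projections between fixed lines. It is affine with slope $\pm e^{S_n}$ and takes values in one edge. So the slice of $Z$ at height $y_0$ has length at most $L_-e^{-S_n}$. Since $|m|\leq1$, we obtain $\int_Ze^{S_n}d\mu\leq L_-L_+/A$.

Likewise, $y_n$ determines $y_0,\dots,y_{n-1}$ on $Z$, and the slice of $\Phi^n(Z)$ at height $y_n$ has length at most $L_-e^{S_n}$. By invariance of $\mu$ this gives $\int_Ze^{-S_n}d\mu\leq L_-L_+/A$. Add the two estimates.
\end{proof}

\begin{theorem}\label{thm:entropy}
We have $h_\mu(\Phi)\geq\int|\chi|\,d\mu\geq|\Lambda|/A$. In particular, $h(\phi)\geq\eta$.
\end{theorem}

\begin{proof}
By Jensen's inequality and Lemma \ref{lem:cell}, every cell $Z$ of depth $n$ and positive measure satisfies
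$$
\int_Z|S_n|\,d\mu\leq\mu(Z)\log\frac{C_0}{\mu(Z)}.
$$
Summing over the cells gives
$$
\int_M|S_n|\,d\mu\leq\log C_0-\sum_Z\mu(Z)\log\mu(Z).
$$
Divide by $n$ and let $n\to\infty$. The left side tends to $\int|\chi|\,d\mu$. The right side tends to the entropy of $\Phi$ with respect to the finite partition into cells of depth $0$, which is at most $h_\mu(\Phi)$. Proposition \ref{prop:mean} and \eqref{eq:half} finish the proof.
\end{proof}

\section{A criterion for periodic orbits}\label{sec:periodic}

A periodic orbit is \emph{hyperbolic} if the derivative of its return map has no eigenvalue of modulus one. For two polygons such an orbit is isolated in the sense of \cite{ALW}: its tile, the set of points with the same sequence of edges, has zero area. Indeed, on a tile of positive area the return map has finite order, see \cite[Lemma 2.3]{ABSST} and \cite[Section 2]{ALW}.

\begin{theorem}\label{thm:periodic}
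Assume $\eta>0$, and let $\Pi(N)$ be the number of hyperbolic periodic orbits of $\phi$ of period at most $N$. Then
$$
\liminf_{N\to\infty}\frac1N\log\Pi(N)\geq\eta .
$$
The closure of the set of hyperbolic periodic points has positive area.
\end{theorem}

We first control the distance to the singularities. For $p=(x,y)$ with $\Phi(p)=(x',y')$, let $\rho(p)$ be the smallest of the numbers
$$
|m(x,y)|,\quad|m(x',y)|,\quad|m(x',y')|,\quad\big|[x-v,\tau_y]\big|,\quad\big|[y-w,\tau_{x'}]\big|,
$$
where $v$ runs over the vertices of $P_-$ and $w$ over those of $P_+$, if there are any. The last two numbers are the distances from $v$ to the line $xx'$ and from $w$ to the line $yy'$.

\begin{lemma}\label{lem:local}
There is $c\in(0,1)$ such that $r:=c\rho^2$ has the following properties.
\begin{enumerate}
\item For almost every $p$ we have $\frac1k\log r(p_k)\to0$ as $k\to\pm\infty$.
\item Let $r(p)>0$ and let $Q(p)$ be the square $|\tilde x-x|,|\tilde y-y|\leq r(p)$. Then $\Phi$ is defined and smooth near $Q(p)$, involves the same edges as at $p$, and has the form
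$$
\Phi(\tilde x,\tilde y)=\big(F(\tilde x,\tilde y),g(\tilde y)\big),
$$
where $F$ is affine in $\tilde x$ with slope $a(\tilde y)$. On $Q(p)$ the $\tilde y$-derivatives of $F$, $\log|a|$ and $\log|g'|$ are at most $1/r(p)$ in absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\{|m|<t\}$ has area $O(t)$. So does $\{|[x-v,\tau_y]|<t\}$, since for fixed $y$ we have $d[x-v,\tau_y]=m\,dx$ on each edge. The same holds with the tables exchanged. By Lemma \ref{lem:area} we get $\mu(\rho<t)=O(t)$. Hence $\log r$ is integrable, and (i) follows from Birkhoff's theorem.

(ii) Put $\rho=\rho(p)$. The points $x,x',y,y'$ have distance at least $\rho$ from the vertices of their tables, and $\tau$ has bounded derivative off the vertices. So there is $c_1>0$, depending only on the tables, with the following property. While $\tilde x$, $\tilde y$ and $g(\tilde y)$ stay within $c_1\rho$ of $x$, $y$ and $y'$, all numbers in the definition of $\rho$ stay above $\rho/2$. Here we use that a moving line which avoids the vertices crosses the same edges in the same order. By \eqref{eq:slopes},
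$$
a(\tilde y)=\frac{m(x,\tilde y)}{m(x',\tilde y)},\qquad g'(\tilde y)=\frac{m(x',\tilde y)}{m(x',g(\tilde y))}.
$$
In particular $|g'|\leq2/\rho$, so the condition on $g(\tilde y)$ is automatic for $|\tilde y-y|\leq c_1\rho^2/2$. The derivatives of $\log|a|$ and $\log|g'|$ are $O(\rho^{-2})$. Differentiating $[F-\tilde x,\tau_{\tilde y}]=0$ gives $\partial_{\tilde y}F=O(\rho^{-1})$. It remains to take $c$ small.
\end{proof}

\begin{proposition}\label{prop:horseshoe}
Let $0<\eps<\lambda/10$, and let $U\subset M$ be an open set in which $\chi\geq\lambda$ on a set of positive measure. Then there is $n\geq1$ such that, for every $j\geq1$, the map $\Phi^{nj}$ has at least $e^{(\lambda-2\eps)nj}$ hyperbolic fixed points in $U$.
\end{proposition}

\begin{proof}
For $L\geq1$ let $E$ be the set of $p\in U$ with $\chi(p)\geq\lambda$ and
$$
|S_k(p)-k\chi(p)|\leq\eps|k|+\log L,\qquad r(p_k)\geq L^{-1}e^{-\eps|k|}\qquad\text{for all }k\in\Z .
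$$
By Proposition \ref{prop:mean} and Lemma \ref{lem:local}(i), we can fix $L$ with $\mu(E)>0$.

\medskip
\noindent\underline{Claim}: There are $D\geq1$ and $\delta_0>0$, independent of $p$ and $n$, with the following property. Let $p,p_n\in E$. Prescribe $\tilde y_0$ and $\tilde x_n$ such that $t:=|\tilde y_0-y_0|$ and $t':=|\tilde x_n-x_n|$ are at most $\delta_0$. Then there is an orbit segment $(\tilde x_k,\tilde y_k)\in Q(p_k)$, $0\leq k\leq n$, with these data, and
\begin{equation}\label{eq:shadow}
|\tilde y_k-y_k|\leq De^{-\lambda k/2}t,\qquad
|\tilde x_k-x_k|\leq D\big(e^{-\lambda(n-k)/2}t'+e^{-\lambda k/2}t\big).
\end{equation}
Moreover, $\tilde y_n=G_p(\tilde y_0)$ and $\tilde x_0=H_p(\tilde x_n,\tilde y_0)$, where $|G_p'|$ and $|\partial_1H_p|$ are at most $De^{-\lambda n/2}$.

\smallskip
Write $S_k=S_k(p)$ and $r_k=r(p_k)$, and let $F_k,a_k,g_k$ be the functions of Lemma \ref{lem:local} at $p_k$. Since $p,p_n\in E$, we have $r_k\geq L^{-1}e^{-\eps\min(k,n-k)}$ and, for $0\leq k\leq l\leq n$,
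\begin{equation}\label{eq:block}
e^{-S_k}\leq Le^{-(\lambda-\eps)k},\qquad
e^{S_k-S_l}\leq L^2e^{2\eps l},\qquad
e^{S_k-S_n}\leq Le^{-(\lambda-\eps)(n-k)}.
\end{equation}

Set $\tilde y_{k+1}=g_k(\tilde y_k)$. By \eqref{eq:slopes}, the derivative of $\tilde y_0\mapsto\tilde y_k$ at $y_0$ has modulus
$$
e^{-S_k}\frac{m(p)}{m(p_k)}\leq\frac{e^{-S_k}}{r_k}\leq L^2e^{-(\lambda-2\eps)k}.
$$
We show by induction on $k$ that twice this bound holds for all $\tilde y_0$ within $\delta_0$ of $y_0$. If it holds for all $l<k$, then for these $l$
\begin{equation}\label{eq:distortion}
|\tilde y_l-y_l|/r_l\leq2L^3e^{-(\lambda-3\eps)l}t .
\end{equation}
Choose $\delta_0$ so that the sum of the right sides over all $l\geq0$ is at most $\log2$. Then $g_l(\tilde y_l)$ is defined. By Lemma \ref{lem:local}(ii), any product of consecutive factors $|g_l'(\tilde y_l)|$, or of consecutive factors $|a_l(\tilde y_l)|$, is within a factor $2$ of its value on the orbit of $p$. This completes the induction.

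Next, extend $F_k$ affinely in its first variable and define $\tilde x_k$ backwards by $F_k(\tilde x_k,\tilde y_k)=\tilde x_{k+1}$. Then
$$
\tilde x_{k+1}-x_{k+1}=a_k(\tilde y_k)(\tilde x_k-x_k)+b_k,\qquad|b_k|\leq|\tilde y_k-y_k|/r_k ,
$$
and consequently
$$
|\tilde x_k-x_k|\leq2e^{S_k-S_n}t'+2\sum_{l=k}^{n-1}e^{S_k-S_{l+1}}|b_l| .
$$
Inserting \eqref{eq:block} and \eqref{eq:distortion} and using $\lambda-5\eps>\lambda/2$ gives \eqref{eq:shadow} for some $D\geq2L^2$. The bound on $G_p'$ was obtained above, and $|\partial_1H_p|\leq2e^{-S_n}$. Finally, decrease $\delta_0$ so that $2D\delta_0\leq1/L$. Then $(\tilde x_k,\tilde y_k)\in Q(p_k)$ for all $k$, so we have found a true orbit segment. This proves the Claim.

\medskip
Choose a point of $E$ in the support of $\mu|_E$. Let $I\times J\subset U$ be a closed rectangle centered there, with half-width $\delta\leq\delta_0/2$ and half-height $\delta/(8D)$. Let $E'$ be the part of $E$ in the concentric rectangle of half the size. Then $\mu(E')>0$.

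Suppose that $p,p_n\in E'$, $\tilde x_n\in I$ and $\tilde y_0\in J$. By \eqref{eq:shadow},
$$
|\tilde x_0-x_0|\leq2De^{-\lambda n/2}\delta+\delta/4,\qquad|\tilde y_n-y_n|\leq e^{-\lambda n/2}\delta/4 .
$$
For large $n$ it follows that $G_p(J)\subset J$, that $H_p(I\times J)\subset I$, and that $|G_p'|,|\partial_1H_p|\leq\frac12$.

By the mean ergodic theorem, $\mu(E'\cap\Phi^{-n}E')\geq\mu(E')^2/2$ for infinitely many $n$. By Lemma \ref{lem:cell} and the definition of $E$, a cell of depth $n$ meets $E$ in measure at most $C_0Le^{-(\lambda-\eps)n}$. For a suitable large $n$ we can therefore pick at least $e^{(\lambda-2\eps)n}$ points of $E'\cap\Phi^{-n}E'$ in distinct cells of depth $n$.

Take any word $q_1,\dots,q_j$ in these points. The contraction $G_{q_j}\circ\dots\circ G_{q_1}$ of $J$ has a fixed point $y^{(1)}$. Put $y^{(i+1)}=G_{q_i}(y^{(i)})$. The contraction $H_{q_1}(\cdot,y^{(1)})\circ\dots\circ H_{q_j}(\cdot,y^{(j)})$ of $I$ has a fixed point $x^{(1)}$. The corresponding orbit segments from the Claim fit together, so $(x^{(1)},y^{(1)})$ is fixed by $\Phi^{nj}$. The derivative there is triangular, with diagonal entries of modulus at least $2^j$ and at most $2^{-j}$. Different words give different sequences of edges, hence different fixed points.
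\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
By Remark \ref{rem:sign} we may assume $\int\chi\,d\mu=2\eta$. Then $\chi\geq2\eta$ on a set of positive measure. Apply Proposition \ref{prop:horseshoe} with $\lambda=2\eta$, $U=M$ and $j=\lfloor N/(2n)\rfloor$. An orbit of period at most $N$ has at most $N$ points, so $\liminf\frac1N\log\Pi(N)\geq\eta-\eps$. Now let $\eps\to0$.

The proposition also shows that every open set meeting $\{\chi>0\}$ in positive measure contains a hyperbolic periodic point. Hence the closure of these points contains almost all of $\{\chi>0\}$.
\end{proof}

\section{Typical pairs of polygons are chaotic}\label{sec:typical}

In this section both tables are polygons. We regard the space of $n$-gons as an open subset of $(\R^2)^n$ with Lebesgue measure.

Group the edges of $P_-$ into classes of parallel edges. For each class $a$ choose a unit vector $u_a$ parallel to it, with argument $\alpha_a$, and write the sum of its edge vectors as $c_au_a$. We call $P_-$ \emph{balanced} if all $c_a$ vanish. A convex polygon is balanced exactly if it is centrally symmetric. Define $\beta_b$ and $d_b$ in the same way for $P_+$. The function $\Psi(t):=\sin t\log|\sin t|$ satisfies $\Psi(t+\pi)=-\Psi(t)$. Therefore
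\begin{equation}\label{eq:net}
\Lambda(\theta):=\Lambda(P_-,R_\theta P_+)=\sum_{a,b}c_ad_b\,\Psi(\theta+\beta_b-\alpha_a).
\end{equation}

\begin{example}
If one of the polygons is balanced, then $\Lambda=0$. This covers the necktie and the pair with unbounded periods in \cite{ALW}, since each contains a square. As $\Psi$ is odd, $\Lambda$ also vanishes for a single table. It vanishes as well if the two polygons together have only three directions, as in the fully periodic lattice examples of \cite{ALW}. In that case $(c_a)$ and $(d_a)$ are linear relations among the same three vectors and are therefore proportional.
\end{example}

\begin{theorem}\label{thm:typical}
Let $n_-,n_+\geq3$.
\begin{enumerate}
\item If $P$ is not balanced, then $\eta(P,R_\theta P)>0$ for all but finitely many $\theta\in\R/2\pi\Z$.
\item If $P_-$ is not balanced, then the $n_+$-gons $P_+$ with $\eta(P_-,P_+)>0$ form an open and dense set of full measure.
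\item The pairs of an $n_-$-gon and an $n_+$-gon with $\eta>0$ form an open and dense set of full measure.
\item For almost every pair, all periodic orbits are hyperbolic. In particular, there are only countably many.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Psi''(t)+\Psi(t)=1/\sin t-2\sin t$. Since $\sum_ac_au_a=0$, the sine terms cancel in \eqref{eq:net}, and
\begin{equation}\label{eq:poles}
\Lambda''(\theta)+\Lambda(\theta)=\sum_{a,b}\frac{c_ad_b}{\sin(\theta+\beta_b-\alpha_a)}
\end{equation}
away from finitely many angles.

We claim that $\Lambda(\theta)$ has finitely many zeros if the meromorphic function on the right has a pole. Indeed, in that case $\Lambda$ does not vanish identically on any interval. Near any angle $\theta_0$ we can write $\Lambda(\theta_0+t)=B_1(t)\log|t|+B_2(t)$, where $B_1$ and $B_2$ are analytic at $0$ and not both identically zero. If the order of vanishing of $B_1$ is at most that of $B_2$, the first term dominates for small $t\neq0$. Otherwise the second does. So zeros do not accumulate at $\theta_0$.

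(i) For $P_-=P_+=P$, the right side of \eqref{eq:poles} has residue $\sum_ac_a^2>0$ at $\theta=0$.

(ii) For almost every $P_+$, no two of its edges are parallel and the angles $\beta_b-\alpha_a$ are pairwise distinct modulo $\pi$. Then every term of \eqref{eq:poles} with $c_a\neq0$ gives a pole, so $\Lambda(P_-,R_\theta P_+)\neq0$ for almost every $\theta$. Rotations preserve the measure on the space of polygons. By Fubini's theorem the zero set of $\Lambda(P_-,\cdot)$ is a null set. It is closed because $\Lambda$ is continuous.

(iii) Almost every polygon has no parallel edges and hence is not balanced. Use (ii), Fubini's theorem and continuity.

(iv) At a fixed point of $\Phi^n$ the derivative is diagonal, with entries $\pm e^{S_n}$ and $\pm e^{-S_n}$. Let $x_k$ lie on the edge $i_k$ and $y_k$ on the edge $j_k$. Along a closed orbit the edge lengths cancel, so $S_n=0$ means
$$
\prod_{k=0}^{n-1}[e_{i_k},f_{j_k}]=\pm\prod_{k=0}^{n-1}[e_{i_{k+1}},f_{j_k}].
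$$
The factors on the left are positive and those on the right are negative, so no pair of indices occurs on both sides. As polynomials in the vertices, the $[e_i,f_j]$ are pairwise non-proportional quadratic forms of rank four, hence irreducible. By unique factorization the equation is non-trivial and defines a null set. There are countably many such equations. Finally, a periodic sequence of edges carries at most one hyperbolic periodic point, because the return map is affine.
\end{proof}

\section{Interlaced triangles attain the bound}\label{sec:triangles}

We call two triangles \emph{interlaced} if their edges can be numbered so that $[e_i,f_i]>0$ and $[e_i,f_j]<0$ for $i\neq j$. This is an open condition. An equilateral triangle and its rotation by $\pi/2$ are interlaced, and for them $\eta=\frac12\log2$.

\begin{theorem}\label{thm:triangles}
For interlaced triangles, $\Phi$ is isomorphic to a mixing Markov shift on three symbols, and $h(\phi)=\eta>0$.
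\end{theorem}

\begin{proof}
Put $a_{ij}=|[e_i,f_j]|$. Since the triangles close up, $a_{ii}=\sum_{j\neq i}a_{ij}=\sum_{j\neq i}a_{ji}$. Let $B_{ij}$ be the product of the $i$-th edge of $P_-$ and the $j$-th edge of $P_+$. It has area $a_{ij}$, and $M=B_{11}\cup B_{22}\cup B_{33}$.

Let $i\neq j$. By Lemma \ref{lem:area} and its proof, $\phi_-$ maps a vertical strip in $B_{ii}$ of full height and relative width $a_{ji}/a_{ii}$ affinely onto $B_{ji}$. Then $\phi_+$ maps $B_{ji}$ affinely onto a horizontal strip in $B_{jj}$ of full width and relative height $a_{ji}/a_{jj}$. All these ratios are less than one, so $\Phi$ is a baker's map. Coding by the rectangles $B_{ii}$ is thus an isomorphism onto the Markov shift with stationary weights $a_{ii}/A$ and transition probabilities $a_{ji}/a_{ii}$ from $i$ to $j\neq i$. This chain is irreducible and aperiodic, and its entropy is
$$
\frac1A\sum_{i\neq j}a_{ji}\log\frac{a_{ii}}{a_{ji}}=\frac\Lambda A>0 .
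$$
Now use \eqref{eq:half}.
\end{proof}

\section{A polygon and a smooth, strictly convex table}\label{sec:smooth}

Let $P_+$ be smooth and contain the origin in its interior. Then $N(v):=\max_{y\in P_+}[y,v]$ is a norm, in general non-reversible, and its differential at $\tau_y$ is $[y,\cdot\,]$. The equation $[y'-y,\tau_{x'}]=0$ says that the jump of this differential annihilates the wall. This is the Minkowski reflection law \cite{GT,ACT}. So $\Phi$ is the billiard map of $P_-$ in the norm $N$.

If $\beta$ is the argument of $\tau_y$ and $k(\beta)=N(\tau_y)$, then $P_+$ has radius of curvature $k+k''$. Hence $N_\kappa$ corresponds to the curve with radius of curvature
$$
R=1-8\kappa\cos3\beta .
$$
We fix this curve for the rest of the section.

\begin{theorem}\label{thm:norm}
Let $0<\kappa<\frac18$, and let $\alpha_i$ be the argument of the edge vector $e_i$ of $P_-$. For the billiard in $P_-$ with the norm $N_\kappa$,
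\begin{equation}\label{eq:trigonal}
\int\chi\,d\mu=-\pi\kappa\,\frac{\sum_i|e_i|\sin3\alpha_i}{\sum_i|e_i|}.
\end{equation}
For every triangle this number vanishes in exactly six rotational positions. In all other positions the billiard has positive entropy and exponentially many hyperbolic periodic orbits.
\end{theorem}

\begin{proof}
The function $\Psi$ is odd. From $\int_0^{2\pi}\log|\sin t|\cos2nt\,dt=-\pi/n$ we get $\int_0^{2\pi}\Psi(t)\sin3t\,dt=-\pi/4$. Since $dy=R\,d\beta$,
$$
\Lambda=\sum_i|e_i|\int_0^{2\pi}\Psi(\beta-\alpha_i)(1-8\kappa\cos3\beta)\,d\beta=-2\pi\kappa\sum_i|e_i|\sin3\alpha_i .
$$
Similarly $A=2\sum_i|e_i|$, which proves \eqref{eq:trigonal}.

For a triangle, view $z_i=e_i/|e_i|$ as complex numbers. Then $\sum|e_i|z_i^{-1}=\sum|e_i|z_i=0$. The three numbers $z_i^2$ are distinct, so the Vandermonde determinant shows that $w:=\sum|e_i|z_i^3\neq0$. The numerator in \eqref{eq:trigonal} is $\operatorname{Im}w$, and rotating the triangle by $\theta$ rotates $w$ by $3\theta$. Now apply Theorems \ref{thm:entropy} and \ref{thm:periodic}.
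\end{proof}

In one position of the equilateral triangle no reflection narrows a beam, and we can say much more.

\begin{theorem}\label{thm:ergodic}
Let $0<\kappa<\frac18$, and let $P_-$ be the triangle whose vertices are the cube roots of $-1$. Its billiard map in the norm $N_\kappa$ is ergodic and has Lyapunov exponents $\pm\pi\kappa$. Its hyperbolic periodic points are dense.
\end{theorem}

We prepare the proof by a change of coordinates. A phase point is determined by its oriented line, that is, by $y$ and $u=[x,\tau_y]$. Up to a null set this identifies $M$ with the set
$$
\Omega=\{(u,y)\mid y\in P_+,\ u\in I_y\}
$$
of oriented lines meeting the interior of the triangle. The area becomes $du\,dy$, and the lengths of the open intervals $I_y$ are bounded below. The lines through a point $z$ form the graph of $U_z(y):=[z,\tau_y]$. Let $\V$ be the union of these graphs over the three vertices. Let $\Gamma\subset\V$ consist of the three open arcs of lines which enter the interior through a vertex. Then $\Phi$ is smooth on $\Omega\setminus(\V\setminus\Gamma)$, and $\Phi^{-1}$ is smooth on $\Omega\setminus\Gamma$.

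Let $g_i$ be the involution of $P_+$ which exchanges the ends of chords parallel to $e_i$. It is smooth because the curvature is positive. Let $z$ be any point of the $i$-th edge. On the lines leaving through that edge, $\Phi(u,y)=(\hat u,\hat y)$ is given by
\begin{equation}\label{eq:lines}
\hat y=g_i(y),\qquad\hat u-U_z(\hat y)=\frac{u-U_z(y)}{g_i'(y)} .
\end{equation}
Each of these three branches extends to a diffeomorphism of $\R\times P_+$. Along an orbit we write $\gamma_k:=dy_{k+1}/dy_k$.

\begin{lemma}\label{lem:uniform}
There is $\vartheta\in(0,1)$ such that $|\gamma_k|\leq1$ and $|\gamma_k\gamma_{k+1}|\leq\vartheta^2$ along all orbits.
\end{lemma}

\begin{proof}
The edges have arguments $\alpha_i\equiv\pi/2$ modulo $2\pi/3$, so $R=1-8\kappa\sin3\omega$ at $\beta=\alpha_i+\omega$. Let $\alpha_i-t$ and $\alpha_i+t'$ be the incoming and outgoing directions, with $t,t'\in(0,\pi)$. The reflection law reads $\int_{-t}^{t'}(1-8\kappa\sin3\omega)\sin\omega\,d\omega=0$, that is,
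$$
\cos t'\,(1+8\kappa\sin^3t')=\cos t\,(1-8\kappa\sin^3t).
$$
Hence $|g_i'|=\sin t/\sin t'<1$ unless $t=t'=\pi/2$. On the closed arc $t\in[0,\pi]$ we therefore have $|g_i'|\leq1$, with equality only if both directions are parallel or both are perpendicular to $e_i$. Consecutive reflections occur on different edges, and no direction is parallel or perpendicular to each of two different edges. The lemma follows by compactness.
\end{proof}

For a graph $u=u(y)$ through a line with entry point $x$, we define its \emph{relative slope} there by $\sigma:=u'(y)-U_x'(y)$. Note that $U_z'(y)=\langle z,\tau_y\rangle/R$. Let $\ell_k=|x_{k+1}-x_k|$ be the Euclidean length of the chord. Differentiating \eqref{eq:lines} with $z=x_{k+1}$ shows that the relative slopes of the successive images of a graph satisfy
\begin{equation}\label{eq:sigma}
\sigma_k=\ell_k/R(y_k)+\gamma_k^2\,\sigma_{k+1}.
\end{equation}
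On $\Gamma$ we have $\sigma=0$, so all forward images of $\Gamma$ have $\sigma<0$. On $\V\cap\Omega$ we have $\sigma\geq0$, since the vertex is an end of the chord. So the forward images of $\Gamma$ are transverse to $\V$. In particular, only countably many points of $\Gamma$ ever return to $\V$.

The following proof combines a variation estimate in the style of Lasota--Yorke \cite{LY} with a tail estimate of the kind used by Sinai--Chernov \cite{SC}.

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
It suffices to prove ergodicity. Then $\chi=\pi\kappa$ almost everywhere by \eqref{eq:trigonal}. The derivative of \eqref{eq:lines} is bounded and triangular with determinant one, so the exponents are $\pm\chi$. Density follows from Proposition \ref{prop:horseshoe}. So let $E\subset\Omega$ be a measurable invariant set.

\medskip
\noindent\emph{Step 1: sliding along contracted curves.}
For a large constant $C_1$ and small $\delta>0$, let $D_\delta$ be the set of $p$ with
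$$
\operatorname{dist}(p,\V\setminus\Gamma)>C_1\delta,\qquad\operatorname{dist}(p_k,\V)>C_1\vartheta^k\delta\quad\text{for all }k\geq1 .
$$
By invariance of the area, the condition at time $k\geq0$ fails on a set of area at most $C_2\vartheta^k\delta$.

For $p\in D_\delta$, pull back the curve $\{u=\text{const}\}$ through $p_n$ by the branches \eqref{eq:lines} used by the orbit of $p$. This gives a graph through $p$. Let $T_n(p)$ be its point at height $y_0+\delta$, and follow the graph from $p$ to $T_n(p)$. As long as it consists of true orbit segments with the same branches, Lemma \ref{lem:uniform} and \eqref{eq:sigma} give
\begin{equation}\label{eq:cone}
|\sigma_k|\leq C,\qquad\sigma_0\geq\ell_0/R-C\vartheta^{2n}.
\end{equation}
Its $k$-th image then has length at most $C_1\vartheta^k\delta$, if $C_1$ was chosen large enough. By the definition of $D_\delta$ no singularity is reached. So these statements hold on the whole arc.

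The map $T_n$ is injective, because $T_n(p)$ determines the branches, $y_0$, and the $u$-coordinate of $p_n$. Its Jacobian is $G'(y_0+\delta)/G'(y_0)$, where $G$ is the map $y_0\mapsto y_n$. By Lemma \ref{lem:uniform} and smoothness of the $g_i$, this lies in $[\frac12,2]$ for small $\delta$, uniformly in $n$. For uniformly continuous $f$, the identity $1_E=1_E\circ\Phi^n$ thus gives
$$
\int_{D_\delta}|1_E\circ T_n-1_E|\leq3\|1_E-f\|_{L^1}+\int_{D_\delta}|f\circ\Phi^n\circ T_n-f\circ\Phi^n| .
$$
The last term tends to zero as $n\to\infty$. Since $f$ is arbitrary,
\begin{equation}\label{eq:hopf}
\lim_{n\to\infty}\int_{D_\delta}|1_E\circ T_n-1_E|=0 .
\end{equation}

\medskip
\noindent\emph{Step 2: the slices of $E$ are finite unions of intervals.}
Let $V(f):=\int\operatorname{Var}_{I_y}f(\cdot,y)\,dy$, where $\operatorname{Var}$ is the essential variation. This is the total mass of $\partial_uf$ in $\Omega$, so it is convex and lower semicontinuous in $L^1$. Each horizontal segment $I_y\times\{y\}$ is cut by $\Phi^{2}$, and by $\Phi^{-2}$, into at most four pieces, which are mapped affinely to horizontal segments. Moreover, $\Phi^2$ multiplies $|dy|$ by at most $\vartheta^2$. Hence
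$$
V(f\circ\Phi^{-2})\leq\vartheta^2V(f)+C_3\qquad\text{for }0\leq f\leq1,
$$
where $C_3$ accounts for the jumps between the pieces. For smooth $f$ with values in $[0,1]$, the limit $f^*$ of the Birkhoff averages under $\Phi^{-2}$ therefore satisfies $V(f^*)\leq C_3/(1-\vartheta^2)$. If $f\to1_E$ in $L^1$, then $f^*\to1_E$. So $V(1_E)<\infty$.

Thus almost every slice of $E$ is, up to a null set, a finite union of intervals. We call their boundary points inside $I_y$ \emph{jumps}. Then $V(1_E)$ is the integral over $y$ of the number of jumps.

\medskip
\noindent\emph{Step 3: almost no point of $\Gamma$ is a jump.}
Suppose otherwise. Then there are a vertex $v$, a compact set $Y_0\subset P_+$ of positive length $|Y_0|$, and $b>0$ such that for all $y\in Y_0$:
\begin{itemize}
\item the point $(U_v(y),y)$ lies in $\Gamma$ and never returns to $\V$;
\item $1_E(\cdot,y)$ takes one fixed value almost everywhere on $(U_v(y)-b,U_v(y))$, and the other value almost everywhere on $(U_v(y),U_v(y)+b)$.
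\end{itemize}
Near these points the entry point is close to $v$ and $\ell_0$ is bounded below. By \eqref{eq:cone} there are $c_4,C_4>0$ such that, near these points and for large $n$, the $y$-derivative of $u-U_v(y)$ along the arcs of Step 1 lies in $[c_4,C_4]$. Put
$$
W_\delta:=\{(u,y)\mid y\in Y_0,\ y+\delta\in Y_0,\ -c_4\delta<u-U_v(y)<0\}.
$$
For small $\delta$ this set has area at least $c_4\delta|Y_0|/2$. For large $n$, the map $T_n$ carries $W_\delta\cap D_\delta$ into $\{y\in Y_0,\ 0<u-U_v(y)<b\}$. So it changes the value of $1_E$ at almost every point of $W_\delta\cap D_\delta$.

Choose $k_0$ with $C_2\sum_{k>k_0}\vartheta^k<c_4|Y_0|/4$. By compactness of $Y_0$, for small $\delta$ the conditions defining $D_\delta$ at times $k\leq k_0$ hold on all of $W_\delta$. Then $W_\delta\cap D_\delta$ has area at least $c_4\delta|Y_0|/4$. This contradicts \eqref{eq:hopf}.

\medskip
\noindent\emph{Step 4: conclusion.}
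Off $\Gamma$, the map $\Phi^{-1}$ is a local diffeomorphism which preserves horizontal lines. By Step 3, for almost every $y$ each jump is therefore the image of a jump under $\Phi^2$. This gives $V(1_E)\leq\vartheta^2V(1_E)$, so $V(1_E)=0$. Hence, up to null sets, $E=\{y\in Y\}$ for a set $Y\subset P_+$ which is invariant under all three $g_i$.

By \eqref{eq:hopf} we have $1_Y(y+\delta)=1_Y(y)$ almost everywhere on $D_\delta$, and $\Omega\setminus D_\delta$ has area $O(\delta)$. Thus $\int|1_Y(y+\delta)-1_Y(y)|\,dy=O(\delta)$. So $1_Y$ has bounded variation, and $Y$ is a finite union of arcs up to a null set. Its boundary $\partial Y$ is finite and invariant under the $g_i$.

The union of the segments $I_y\times\{y\}$ with $y\in\partial Y$ has finite length. Apart from finitely many points, $\Phi^2$ maps this union injectively into itself and stretches it by at least $\vartheta^{-2}>1$. Therefore $\partial Y$ is empty, and $E$ has zero or full measure.
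\end{proof}

\section{Pairs of polytopes}\label{sec:polytopes}

Let $K,T\subset\R^d$, $d\geq2$, be convex polytopes with non-empty interior and outer unit normals $\nu$. On $\partial K\times\partial T$ put $m(x,y):=-\langle\nu_x,\nu_y\rangle$. The Minkowski billiard map $\Phi$ of $M=\{m>0\}$ first moves $x$ across $K$ in the direction $\nu_y$ to a point $x'$. It then moves $y$ across $T$ in the direction $-\nu_{x'}$. Let $a_i$ and $b_j$ be the outer normals of the facets of $K$ and $T$, scaled so that their lengths are the volumes of the facets.

\begin{theorem}
The map $\Phi$ preserves the probability measure $\mu$ proportional to $m\,dx\,dy$, and
$$
h_\mu(\Phi)\geq\frac{2\,\Big|\sum_{i,j}\langle a_i,b_j\rangle\log|\langle a_i,b_j\rangle|\Big|}{\sum_{i,j}|\langle a_i,b_j\rangle|}.
$$
If neither $K$ nor $T$ is centrally symmetric, this bound is positive for the pair $(K,gT)$ for all $g$ in an open and dense subset of $GL(d,\R)$ of full measure.
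\end{theorem}

\begin{proof}
Orthogonal projection along $\nu_y$ multiplies the volume on $\partial K$ by $|m|$. Hence $x\mapsto x'$ is piecewise affine with Jacobian $|m(x,y)/m(x',y)|$, and similarly for $y\mapsto y'$. Let $s$ be the logarithm of the first of these Jacobians. The proofs of Lemma \ref{lem:area}, Proposition \ref{prop:mean}, Lemma \ref{lem:cell} and Theorem \ref{thm:entropy} now apply with facets, volumes, Jacobians and null sets in place of edges, lengths, slopes and finite sets. The facet volumes drop out of the logarithm because $\sum a_i=0=\sum b_j$. This proves the inequality.

As in \eqref{eq:net}, the sum in the numerator is unchanged if we replace the vectors of two parallel facets by their sum and discard zero vectors. Call the resulting vectors $\bar a_i$ and $\bar b_j$. By Minkowski's uniqueness theorem, the facet normals and facet volumes determine a convex polytope up to translation. Since $K$ and $T$ are not centrally symmetric, both lists are non-empty.

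Passing to $gT$ replaces $\bar b_j$ by $B\bar b_j$, where $B=|\det g|\,(g^{-1})^{\top}$. The map $g\mapsto B$ is a diffeomorphism of $GL(d,\R)$. The function
$$
B\longmapsto\sum_{i,j}\langle\bar a_i,B\bar b_j\rangle\log|\langle\bar a_i,B\bar b_j\rangle|
$$
is continuous, and it is analytic off the pairwise distinct hyperplanes $\langle\bar a_i,B\bar b_j\rangle=0$. Fix a matrix $B'$ on none of these hyperplanes. The second derivative in the direction $B'$ is $\sum\langle\bar a_i,B'\bar b_j\rangle^2/\langle\bar a_i,B\bar b_j\rangle$. This rational function has a pole along each hyperplane and thus is not zero. So our function does not vanish identically on any open set, and its zero set is a closed null set.
\end{proof}

\end{document}
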